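\documentclass[pre,aps,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\pir}{p_{\mathrm{Ir}}}
\newcommand{\ms}{M_{\mathrm{S}}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Vl}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Effect of heterogeneity on the AC dynamics of domain walls:\\
a sum rule for the wall tension, applied to Ta/Pt/Co/Ir/Ta stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tension of a magnetic domain wall can be inferred from the shrinking of a
bubble under alternating field pulses. Existing formulas assume that the wall
responds in the same way at every point of the film. We remove this assumption
for a position-dependent velocity that is odd in the field. An exact identity
gives, for weak heterogeneity, a sum rule for the displacement per cycle that
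contains the tension but not the disorder. It holds even when disorder stops
the loss of area. The collapse rates at the two turning points of the
oscillation bound the tension from below and from above. In the same limit the
evolution of a nearly circular wall is Sinkhorn's matrix scaling iteration. It
follows that the bounds tighten at every cycle, that the total delay of the
collapse is bounded, and that the roughening exponent is at most one. We also
reanalyze published data on Ta/Pt/Co/Ir/Ta stacks, whose disorder was reported
to be independent of the Ir growth pressure. The product of the pinning
strength and its correlation length increases with that pressure by a factor
$1.9\pm0.3$.
\end{abstract}

\maketitle

\section{Introduction}

Domain walls (DWs) in ultrathin films with perpendicular anisotropy move at low
fields by thermally activated creep~\cite{Lemerle,Jeudy16}. The motion depends
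on the tension of the wall and on the disorder that pins it, and both depend on
how the film was grown. To relate growth to dynamics one needs to measure the
two separately.

Alternating (AC) fields offer a way to do so. A bubble driven by symmetric
pulses loses area~\cite{Dom19,Caballero}, and Domenichini \textit{et
al.}~\cite{Dom21} showed that the rate of loss measures the tension. Domenichini,
Brock, Curiale and Kolton~\cite{Source} applied the method to Ta/Pt/Co/Ir/Ta
stacks grown at different Ir sputtering pressures $\pir$. They concluded that
the tension rises with $\pir$ and saturates, while the disorder stays nearly the
same. Their tension is at least seven times smaller than the micromagnetic
estimate.

The formula behind these measurements replaces the local response of the wall
by its spatial average. The heterogeneous equation of motion was written down
in Ref.~\cite{Dom21} but not solved. The most recent theory, by Domenichini,
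Salazar and Kolton~\cite{Dom25}, also assumes a homogeneous response, and it
reports a remaining quantitative discrepancy in the creep regime. The effect of
disorder on the inferred tension has so far been studied
numerically~\cite{Dom21,Caballero,Dom25}. Scaling theories of cyclical
growth~\cite{Shapir} do not cover it, because here the wall returns through the
same disorder.

In this paper we keep the heterogeneity and derive a measurement of the tension
from which it cancels. We then solve the cycle-to-cycle dynamics in the
small-slope limit and revisit the conclusions of Ref.~\cite{Source}. The work
is analytical, and all experimental numbers come from that reference.

\section{Properties of Interest}

The average DW velocity obeys the creep law
\begin{equation}
 \ln V(H)=\beta-\alpha H^{-1/4},
 \label{eq:creep}
\end{equation}
with $V$ in m/s and $H$, which stands for $\mu_0H$, in mT. The tension $\sigma$
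enters the dynamics through $C=\sigma/2\ms$, where $\ms$ is the saturation
magnetization. One AC cycle consists of an expanding pulse $+H$ and a
contracting pulse $-H$, each of duration $\tau/2$. Two lengths characterize it,
\begin{equation}
 \ell=V\tau/2,\qquad \lambda=2CV'/V ,
 \label{eq:lengths}
\end{equation}
where $V$ and $V'=dV/dH$ are taken at the pulse amplitude. The length $\ell$ is
the distance covered in one pulse. Since $V'/V$ is known from
Eq.~\eqref{eq:creep}, measuring $\lambda$ is equivalent to measuring $C$.

In a homogeneous film the area $\area$ and perimeter $\per$ change over $N$
cycles in such a way that~\cite{Dom21,Source}
\begin{equation}
 \lambda_\Lambda\equiv-\frac{\Delta\area+(\ell/2)\Delta\per}{2\pi\ell N}
 \approx\lambda .
 \label{eq:old}
\end{equation}
This is the effective-area law $\Delta\Lambda\approx CN$ of Ref.~\cite{Source},
written in terms of lengths.

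We will use the wall at both turning points. Let $\Gamma_j$ be the wall after
$j$ pulses, so that even $j$ are inner turning points and odd $j$ are outer
ones. Its area and perimeter are $\area_j$ and $\per_j$, and $\av{\cdot}_j$ is
the average over its arc length. The outward normal displacement from
$\Gamma_j$ to $\Gamma_{j+2}$, one cycle later, is $y_j(s)$.

\section{Model Details}
\label{sec:model}

We start from the coarse-grained equation of Ref.~\cite{Dom21} for the outward
normal velocity,
\begin{equation}
 v_n=\Vl\big(\bm x,H(t)-Ck\big).
 \label{eq:model}
\end{equation}
Here $k=\nabla\cdot\bm n$ is the curvature, equal to $1/R$ for a circle. We
make the following assumptions.
\begin{enumerate}
\item[(i)] The local response $\Vl(\bm x,h)$ is smooth, increasing in $h$, and
odd in $h$. A creep law with position-dependent $\alpha$ and $\beta$ is an
example. Nothing is assumed about the statistics of the heterogeneity.
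\item[(ii)] The wall remains a smooth simple curve with $C|k|<H$, so it moves
in one direction during each pulse.
\end{enumerate}

Let $w=1/\Vl$ be the slowness. Let $t_+(\bm x)$ and $t_-(\bm x)$ be the times at
which the expanding and the contracting wall pass through $\bm x$. If the wall
falls short of a point we need, we imagine the pulse prolonged. With
$\bm n_\pm$ and $k_\pm$ the outward normals and curvatures at those times,
Eq.~\eqref{eq:model} reads
\begin{equation}
 \nabla t_\pm=\pm w_\pm\bm n_\pm,\qquad w_\pm=w(\bm x,H\mp Ck_\pm).
 \label{eq:arrival}
\end{equation}

Our first identity is exact under (i) and (ii). The later results hold at
leading order in three small quantities: the relative heterogeneity $\eta_0$
of $w$ and $\partial_hw$, the product $\lambda|k|$, and the square of the angle
$\chi$ between $\bm n_+$ and $\bm n_-$. The ratio $y_j/\lambda$ need not be
small, so this is not an expansion in the effect of disorder. For example, take
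$\epsilon=\lambda/\ell\to0$, with a correlation length $a\sim\sqrt{\lambda\ell}$
and $\eta_0\sim\epsilon^{3/4}$. All three quantities then vanish. The random
displacement $\eta_0\sqrt{a\ell}$ remains of order $\lambda$, at least as large
as the displacement $\lambda\ell/R$ caused by the mean curvature.

\section{Results}

\subsubsection{Sum rule}

Let $\Omega$ be the region between $\Gamma_0$ and $\Gamma_1$. Define
\begin{equation}
 \psi=\tau-t_+-t_-,\qquad
 \bm J=e^{\psi/t_c}\,\frac{\bm n_++\bm n_-}{2},
\end{equation}
with $t_c=\lambda/V$. On $\Gamma_1$ we have $\psi=0$ and $\bm n_+=\bm n_-$. On
$\Gamma_0$, $\psi$ is the time by which the wall returns early.

Equation~\eqref{eq:arrival} gives $\nabla\psi=w_-\bm n_--w_+\bm n_+$, and hence
\begin{equation}
 \nabla\psi\cdot\frac{\bm n_++\bm n_-}{2}=(w_--w_+)\cos^2\frac\chi2 .
\end{equation}
Both slownesses are evaluated at the same point. By the mean value theorem,
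\begin{equation}
 w_+-w_-=t_*\bar k,\qquad \bar k=\tfrac12(k_++k_-),
\end{equation}
where $t_*=-2C\,\partial_hw$ is taken at a field between $H-Ck_+$ and $H+Ck_-$.
Therefore
\begin{equation}
 \nabla\cdot\bm J=e^{\psi/t_c}\,\bar k
 \Big[1-\frac{t_*}{t_c}\cos^2\frac\chi2\Big].
 \label{eq:div}
\end{equation}
The flux of $\bm J$ through $\Gamma_1$ is $\per_1$. The divergence theorem then
gives the exact identity
\begin{equation}
 \oint_{\Gamma_0}e^{\psi/t_c}\cos^2\frac\chi2\,ds=\per_1-\mathcal R,
 \label{eq:exact}
\end{equation}
where $\mathcal R=\int_\Omega\nabla\cdot\bm J\,d^2x$ satisfies
\begin{equation}
 |\mathcal R|\le\max_\Omega\Big(\Big|1-\frac{t_*}{t_c}\Big|+\frac{\chi^2}{4}\Big)
 \int_\Omega e^{\psi/t_c}|\bar k|\,d^2x .
 \label{eq:rem}
\end{equation}

The heterogeneous slowness has dropped out, and only its field derivative
remains. In a homogeneous film at the field $H$ that derivative gives
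$t_*=2CV'/V^2=t_c$. The prefactor in Eq.~\eqref{eq:rem} is thus of order
$\eta_0+\lambda|k|+\chi^2$. To the same relative accuracy, a wall that returns
early by $\psi$ overshoots inwards by $V\psi$, so $y_0=-V\psi$.

The same current applies to a contraction followed by an expansion. Take
$\psi=2\tau-t_+-t_-$, which vanishes on $\Gamma_2$. The flux through $\Gamma_2$
is $\per_2$, and an early return to $\Gamma_1$ now means $y_1=+V\psi$. Nothing
singles out the first cycle, so at leading order
\begin{equation}
 \boxed{\;\big\langle e^{\mp y_j/\lambda}\big\rangle_j
 =\frac{\per_{j+1}}{\per_j}\;}
 \label{eq:sum}
\end{equation}
with the upper sign for even $j$ and the lower sign for odd $j$. This is our
main result. It applies to a single realization of the disorder and to loops of
any smooth shape. Its form resembles the Jarzynski equality~\cite{Jarzynski},
but the average is along one contour.

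Three consecutive images determine $\lambda$. Take $j$ even and
$\per_{j+1}>\per_j$. The function $p\mapsto\av{e^{-py_j}}_j$ is convex and
equals one at $p=0$. It therefore reaches the level $\per_{j+1}/\per_j$ at no
more than one positive $p$, which is $1/\lambda$. If $y_j$ is Gaussian along the
contour, with mean $-m$ and variance $s^2$, the solution is
\begin{equation}
 \lambda=\frac{m+\sqrt{m^2+2g_js^2}}{2g_j},\qquad
 g_j=\Big|\ln\frac{\per_{j+1}}{\per_j}\Big| .
\end{equation}

\subsubsection{Bounds from area and perimeter}

If $y_j(s)$ cannot be resolved, areas and perimeters still suffice for two
bounds. At leading order $\area_{j+2}-\area_j=\per_j\av{y_j}_j$. Define
\begin{equation}
 \lambda_j=\frac{\area_j-\area_{j+2}}{\per_j\,g_j},
\end{equation}
and suppose that the outer contours are longer than the adjacent inner ones.
Jensen's inequality applied to Eq.~\eqref{eq:sum} gives
$-\av{y_j}_j/\lambda\le g_j$ for even $j$ and $\av{y_j}_j/\lambda\le-g_j$ for
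odd $j$. Hence
\begin{equation}
 \lambda_{\rm even}\le\lambda\le\lambda_{\rm odd},
 \label{eq:bracket}
\end{equation}
with equality only when the displacement is uniform. The area lost between
inner turning points, where the images of Ref.~\cite{Source} were taken,
underestimates the tension. The area lost between outer turning points
overestimates it.

\subsubsection{Solution for a nearly circular domain}

Consider a wall that oscillates between radii close to $R$ and $R+\ell$. Write
$Vw(\bm x,H)=1-\eta(\theta,r)$ and
\begin{equation}
 Vt_+=r-R-u_+,\qquad V(\tau-t_-)=r-R-u_- .
\end{equation}
The function $u_\pm(\theta,r)$ is the radial deviation of the wall as it passes
the radius $r$. At leading order (Appendix~\ref{app:terms}),
\begin{align*}
 V|\nabla t_\pm|&=1-\partial_ru_\pm+(\partial_\theta u_\pm)^2/2r^2,\\
 Vw_\pm&=1-\eta\pm\lambda k_\pm/2,\\
 k_\pm&=1/r-\partial_\theta^2u_\pm/r^2 .
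\end{align*}
Equation~\eqref{eq:arrival} becomes
\begin{equation}
 \partial_ru_\pm=\eta+\frac{(\partial_\theta u_\pm)^2}{2r^2}
 \pm\frac\lambda2\Big(\frac{\partial_\theta^2u_\pm}{r^2}-\frac1r\Big).
 \label{eq:kpz}
\end{equation}
It is integrated outwards for $u_+$ and inwards for $u_-$, and each pulse starts
from the profile left by the previous one. The rest of this section is exact
for Eq.~\eqref{eq:kpz}, and $\av{\cdot}$ now denotes the angular average.

The Cole--Hopf substitution~\cite{KPZ} $Z_\pm=e^{\pm u_\pm/\lambda}$ makes both
equations linear:
\begin{equation}
 \pm\partial_rZ_\pm=\Big(\frac{\lambda}{2r^2}\partial_\theta^2
 +\frac\eta\lambda\mp\frac1{2r}\Big)Z_\pm .
\end{equation}
The last term only produces a constant factor. The first two form the same
self-adjoint operator for both pulses. Let $K$ be its propagator from $R$ to
$R+\ell$, a strictly positive kernel. The contracting pulse applies the same
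operators in reverse order, so its propagator is the adjoint $K^\dagger$.

Let $u_j(\theta)$ be the deviation at the $j$th turning point, and set
\begin{equation}
 Z_j=\exp\Big[(-1)^j\Big(\frac{u_j}{\lambda}+\frac{jg}{2}\Big)\Big],\quad
 g=\ln\Big(1+\frac\ell R\Big).
\end{equation}
The whole dynamics is then
\begin{equation}
 Z_{j+1}=\frac1{K_jZ_j},\qquad
 K_j=\begin{cases}K,&j\text{ even},\\K^\dagger,&j\text{ odd}.\end{cases}
 \label{eq:sinkhorn}
\end{equation}

This is Sinkhorn's iteration~\cite{Sinkhorn}, which makes a positive kernel
doubly stochastic by rescaling its rows and columns in turn. Each field pulse
performs one rescaling. The iteration and its relation to forward and backward
heat equations are classical~\cite{CGP21}, and the possibility that natural
systems carry it out was raised in Ref.~\cite{Slotine}. To our knowledge it has
not been connected to driven interfaces. For a continuous positive kernel on a
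compact set it converges geometrically to a fixed point that is unique up to a
constant factor~\cite{CGP16}. Under Eq.~\eqref{eq:kpz} the wall thus forgets its
initial shape and tends to a profile that recedes by $\lambda g$ per cycle.

\subsubsection{Evolution with the number of cycles}

Let $z_j=y_j/\lambda+g$ be the deviation from this uniform recession, where
$y_j=u_{j+2}-u_j$. Define
\begin{equation}
 \rho_j=Z_j/Z_{j+2}=\exp[(-1)^{j+1}z_j]
\end{equation}
and $\pi_j(\theta',\theta)=Z_{j+1}(\theta')K_j(\theta',\theta)Z_j(\theta)$.
Equation~\eqref{eq:sinkhorn} implies
\begin{equation}
 \av{\pi_j}_\theta=1,\quad \av{\pi_j}_{\theta'}=\rho_j,\quad
 \rho_{j+1}=\av{\pi_j/\rho_j}_\theta .
 \label{eq:markov}
\end{equation}
The first two relations give $\av{\rho_j}=1$, which rederives the sum rule. The
third says that $\rho_{j+1}$ is a weighted average of $1/\rho_j$. Hence
$\max z_j$ cannot increase with $j$, and $\min z_j$ cannot decrease.

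Next put $d_j=-\av{\ln\rho_j}\ge0$ and $c_j=\av{\rho_j\ln\rho_j}$. Apply
Jensen's inequality to the third relation, once for $-\ln x$ and once for
$x\ln x$, and average over $\theta'$ using the second. The results are
$d_{j+1}\le c_j$ and $c_{j+1}\le d_j$, which are known entropy inequalities for
Sinkhorn's iteration~\cite{Nutz}. Thus $d_{j+2}\le d_j$. Since
$\lambda_j=-\av{y_j}/g=\lambda[1-(-1)^jd_j/g]$, the bounds are nested:
\begin{equation}
 \lambda_0\le\lambda_2\le\dots\le\lambda\le\dots\le\lambda_3\le\lambda_1 .
 \label{eq:nested}
\end{equation}

To find how fast they close, consider the relative excess length of the wall,
integrated over the pulse from $\Gamma_j$ to $\Gamma_{j+1}$:
\begin{equation}
 \E_j=\int_R^{R+\ell}\frac{\av{(\partial_\theta u)^2}}{2r^2}\,dr\ge0 .
\end{equation}
Averaging Eq.~\eqref{eq:kpz} over $\theta$ and integrating over $r$ gives
\begin{equation}
 \av{u_{j+1}-u_j}=(-1)^j(\bar\eta+\E_j)-\lambda g/2,
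 \label{eq:mean}
\end{equation}
with $\bar\eta=\int\av\eta\,dr$. Adding two consecutive pulses removes
$\bar\eta$ and leaves
\begin{equation}
 \E_j-\E_{j+1}=\lambda d_j\ge0 .
 \label{eq:lyap}
\end{equation}
The excess length averaged over a pulse therefore never increases, even while
the wall seen at the turning points becomes rougher. Summing
Eq.~\eqref{eq:lyap} gives $\lambda\sum_jd_j\le\E_0$, with two consequences:
\begin{gather}
 0\le\av{u_{2N}-u_0}+N\lambda g\le\E_0,\label{eq:lag}\\
 \lambda_{2N+1}-\lambda_{2N}\le\frac{\E_0}{(N+1)g}.\label{eq:width}
\end{gather}
The second uses the fact that $d_{2N}+d_{2N+1}$ is nonincreasing.
Equation~\eqref{eq:lag} bounds the total delay of the collapse, over any number
of cycles, by a quantity that belongs to the first pulse.

The error of an area measurement can be as large as the signal. Take a circular
initial wall and a thin heterogeneous band just outside $r=R$, with
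$\int\eta\,dr=f(\theta)=f_0\cos n\theta$. Let $n$ be large enough that the
modulation diffuses away within one pulse. The outward crossing multiplies
$Z_+$ by $e^{f/\lambda}$, diffusion replaces this factor by its average
$I_0(f_0/\lambda)$, and the inward crossing subtracts $f$ from $u$. Here $I_0$
is the modified Bessel function. Thus
\begin{equation}
 y_0=-\lambda g+\lambda\ln I_0(f_0/\lambda)-f(\theta).
\end{equation}
For $\ell/R=0.15$ the area loss vanishes at $f_0\approx0.76\lambda$. The
perimeter then grows, and Eq.~\eqref{eq:old} returns a negative tension.
Equation~\eqref{eq:sum} returns the correct one for every $f_0$.

\subsubsection{Roughening}

Start from a circle and let $Y=\ell(\max\eta-\min\eta)$. Both $K1$ and
$K^\dagger1$ lie between $e^{\ell\min\eta/\lambda}$ and
$e^{\ell\max\eta/\lambda}$. This gives $z_0\le Y/\lambda$, and hence
$z_j\le Y/\lambda$ for all $j$. With Eq.~\eqref{eq:mean} it also gives
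$\E_0=\lambda\av{\ln K1}-\bar\eta\le Y$.

We use the inequality $e^{-z}-1+z\ge z^2/[2+\max(z,0)]$. For $z\le0$ it follows
from Taylor's formula, and for $z>0$ it is equivalent to
$e^{-z}\ge(2-z)/(2+z)$. For even $j$ the sum rule then yields
\begin{equation}
 d_j=\av{e^{-z_j}-1+z_j}\ge\frac{\av{z_j^2}}{2+Y/\lambda}.
\end{equation}
Now $u_{2N}+N\lambda g=\lambda\sum_{i<N}z_{2i}$. The Cauchy--Schwarz inequality
and Eq.~\eqref{eq:lyap} give
\begin{equation}
 \av{u_{2N}^2}-\av{u_{2N}}^2\le N(2\lambda+Y)\,Y .
 \label{eq:rough}
\end{equation}
The bound does not depend on $R$, so an asymptotic growth law $N^\gamma$ must
have $\gamma\le1$. A static random force acting on a linear elastic line would
give $\gamma=3/2$. The measured values, $0.63$~\cite{Source} and about
$1$~\cite{Dom21}, are compatible with the bound.

The roughness is explicit at first order in $\eta$ for $R\gg\ell$. For a mode of
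wave number $q$ put $b=\lambda q^2/2$ and $x=r-R$. One cycle acts as
\begin{equation*}
 u\to e^{-2b\ell}u+\int_0^\ell\big[e^{-b(2\ell-x)}-e^{-bx}\big]\eta_q(x)\,dx .
\end{equation*}
Summing the geometric series,
\begin{equation}
 u_{2N}(q)=-(1-e^{-2Nb\ell})\int_0^\ell
 \frac{\sinh b(\ell-x)}{\sinh b\ell}\,\eta_q(x)\,dx .
 \label{eq:linear}
\end{equation}
At long wavelengths the source term vanishes as $q^2$, because the return pulse
erases what the outward pulse wrote. At this order the roughness saturates, and
a fitted exponent describes a crossover.

\section{Discussion}

\subsubsection{DC creep dynamics}

Reference~\cite{Source} infers that the disorder is independent of $\pir$
because all samples roughen alike. Equation~\eqref{eq:kpz} shows that roughening
depends on the disorder only through $\eta$, the relative variation of the
velocity on micrometer scales. The amplitude $H$ was retuned in each sample to
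keep $\ell$ fixed, and $\lambda_\Lambda$ is close to $1\,\mu$m in all of them
(Table~\ref{tab}). Similar roughening therefore indicates a similar $\eta$. A
uniform increase of the microscopic pinning would go undetected.

The DC data can detect it. We follow the inversion of Jeudy \textit{et
al.}~\cite{Jeudy18}, using the collective pinning relations adopted in
Ref.~\cite{Source}. At fixed film thickness, the depinning field and
temperature are
\begin{equation}
 \ms H_d\propto\Big(\frac{\Delta_0^2}{\sigma\xi}\Big)^{1/3},\qquad
 T_d\propto(\Delta_0\sigma\xi^4)^{1/3},
 \label{eq:larkin}
\end{equation}
where $\Delta_0$ is the pinning strength and $\xi$ its correlation length. The
creep parameters are $\alpha=H_d^{1/4}T_d/T$ and $\beta=T_d/T+\ln v_d$. The
tension cancels from the product of the two relations in Eq.~\eqref{eq:larkin}:
\begin{equation}
 \Delta_0\xi\propto\ms H_dT_d\propto\frac{\ms\,\alpha^4}{(\beta-\ln v_d)^3}.
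 \label{eq:inv}
\end{equation}
This estimate is unaffected by the uncertainty in $\sigma$.

With the common value $v_d=10$ m/s fitted in Ref.~\cite{Source}, $\Delta_0\xi$
grows by a factor $1.9\pm0.3$ between $3$ and $16.5$ mTorr and then saturates
(Table~\ref{tab}). The factor is $2.3$ for $v_d=1$ m/s and $1.45$ for
$v_d=100$ m/s. Thus $\Delta_0$ and $\xi$ cannot both be constant, as they are in
the scenario favored there. In that scenario the rise of $T_d/T$ from $13.5$ to
$24.0$ would require $\sigma$ to grow by a factor $5.6$. The reported factors
are $1.2$ for the micromagnetic tension and $2.8$ for the AC tension.

Separating $\Delta_0$ from $\xi$ is less precise. Equation~\eqref{eq:larkin}
gives $\Delta_0^3\propto\sigma T_d(\ms H_d)^4$. The growth factor of $\Delta_0$
is then $1.4\pm0.3$ with the micromagnetic tension and $1.8\pm0.4$ with the AC
tension.

\subsubsection{AC creep dynamics}

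Equation~\eqref{eq:lag} limits how much heterogeneity can lower the apparent
tension. The perimeter decreased during the experiments~\cite{Source}, so
Eq.~\eqref{eq:old} implies $-\Delta\area\le2\pi\ell N\lambda_\Lambda$.
Equation~\eqref{eq:lag} implies $-\Delta\area\ge2\pi R(N\lambda g-\E_0)$. Writing
$\bar e=\E_0/\ell$ for the mean relative excess length during the first pulse,
\begin{equation}
 \lambda\le\frac{\ell}{Rg}\,\lambda_\Lambda+\frac{\ell\,\bar e}{Ng}
 =1.07\,\lambda_\Lambda+4.3\,\bar e\ \mu{\rm m}.
 \label{eq:upper}
\end{equation}
The numbers are for $R=40\,\mu$m, $\ell=6\,\mu$m and $N=10$, the range in which
Eq.~\eqref{eq:old} was found to hold.

An excess length of $10\%$ could raise the inferred tension by a factor of
about $1.7$ at most. Reaching the micromagnetic values $\lambda_{\rm mm}$ of
Table~\ref{tab} would require $\bar e>1.4$, far outside the small-slope regime.
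Within that regime, heterogeneity of the type (i) cannot produce the factor of
seven. We do not explain this factor. Possible causes outside
Eq.~\eqref{eq:model} include dipolar softening of the wall~\cite{Thiele} and a
stray DC field, since the measured $C/R$ is only $0.01$--$0.03$ mT.

\subsubsection{Range of validity}

The sum rule determines $\lambda$ only if its corrections are small compared
with $g_j$. In Ref.~\cite{Source}, $g\approx0.14$ and $\lambda_\Lambda/\ell$
lies between $0.11$ and $0.18$. The corrections may therefore be significant,
and Eq.~\eqref{eq:upper} is a leading-order estimate for those samples. We have
not applied Eq.~\eqref{eq:sum} to measured contours. It predicts that all
cycles and both turning points give the same $\lambda$, which is a direct test.

Equations~\eqref{eq:nested}--\eqref{eq:linear} also require the accumulated
displacement to stay small compared with $\ell$, so that $K$ does not change.
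They do not describe the late slowing of the collapse seen in
experiments~\cite{Dom21,Source}. Equations~\eqref{eq:exact}, \eqref{eq:sum} and
\eqref{eq:bracket} involve one cycle only and have no such restriction.

Finally, thermal noise and microscopic pinning can make the local outward and
inward speeds differ, violating (i). Suppose that they differ by a fraction of
at most $\zeta$. The return kernel then differs from $K^\dagger$ by a factor
between $e^{-\ell\zeta/\lambda}$ and $e^{\ell\zeta/\lambda}$, and
$\lambda\ln\av{e^{-y_0/\lambda}}$ shifts by at most $\ell\zeta$. Such effects
can matter near depinning. In the simulations of Ref.~\cite{Caballero} a stripe
domain shows a saturating loss of area, whereas Eq.~\eqref{eq:lag} with $g=0$
gives a saturating gain.

\section{Conclusions}

We have extended the AC measurement of DW tension from homogeneous films to
weakly heterogeneous films with a response that is odd in the field. The sum
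rule~\eqref{eq:sum} gives the tension from three images without knowledge of
the disorder, and the areas at the two turning points bracket it. The
underlying dynamics is Sinkhorn's iteration, which bounds both the delay of the
collapse and the roughening. For the Ta/Pt/Co/Ir/Ta stacks of
Ref.~\cite{Source}, similar AC roughening does not imply similar pinning.
Within collective pinning theory, their DC data show that $\Delta_0\xi$ nearly
doubles with the Ir growth pressure.

\appendix

\section{Neglected terms}
\label{app:terms}

Equation~\eqref{eq:kpz} is the leading term of an asymptotic expansion in the
regime described in Sec.~\ref{sec:model}, with $R\gtrsim\ell$. Subscripts here
denote derivatives, and $\partial_s=r^{-1}\partial_\theta$. The orders of
magnitude are $u\sim\lambda$, $u_s^2\sim\epsilon$, $u_{ss}\sim1/\ell$,
$u_r\sim\eta_0+\epsilon$, and $u_{rs},u_{rr}\sim(\eta_0+\epsilon)/a$. The
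leading terms discarded are:
\begin{enumerate}
\item[(a)] $u_ru_s^2$ and $u_s^4$, from
$V|\nabla t_\pm|=[(1-u_r)^2+u_s^2]^{1/2}$;
\item[(b)] $\lambda u_ru_{ss}$, $\lambda u_s^2u_{ss}$, $\lambda u_s^2/r$,
$\lambda u_su_{rs}$ and $\lambda u_s^2u_{rr}$, from $\lambda k$;
\item[(c)] $\eta_0\lambda k$ and $(\lambda k)^2$, from $Vw_\pm$.
\end{enumerate}
Each is at most of order $\epsilon(\eta_0+\epsilon)$. Over the distance $\ell$
they displace the wall by $O[\lambda(\eta_0+\epsilon)]$. Evaluating $u$ at $R$
or $R+\ell$, instead of at the actual turning point, causes an error $uu_r$ of
the same order. The retained terms displace the wall by $O(\lambda)$.

\section{Sample parameters}

Table~\ref{tab} lists the data of Ref.~\cite{Source} and the quantities derived
from them. The protocol fixes $V=6\,\mu{\rm m}/25\,{\rm ms}$.
Equation~\eqref{eq:creep} then gives $H=[\alpha/(\beta-\ln V)]^4$ and
$V'/V=(\beta-\ln V)/4H$. The lengths $\lambda_\Lambda$ and $\lambda_{\rm mm}$
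follow from Eq.~\eqref{eq:lengths}, using the measured $C$ and $\sigma_0/2\ms$
respectively, where $\sigma_0$ is the micromagnetic tension. We propagated the
reported errors ($60$ kA/m in $\ms$, $1$ in $\alpha$ and $0.1$ in $\beta$) as
independent.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\pir$ (mTorr) & 3 & 7.5 & 16.5 & 21 & 25.5\\ \hline
$\ms$ (kA/m) & 940 & 1140 & 1150 & 1100 & 1190\\
$\alpha$ (mT$^{1/4}$) & 42 & 60 & 72 & 72 & 71\\
$\beta$ & 15.8 & 24.0 & 26.3 & 26.0 & 25.8\\
$C$ (mT\,$\mu$m) & 0.5 & 0.8 & 1.1 & 1.1 & 1.0\\
$\sigma_0$ (mJ/m$^2$) & 16 & 18 & 19 & 19 & 19\\ \hline
$H$ (mT) & 9.2 & 11.9 & 18.7 & 19.3 & 18.7\\
$V'/V$ (mT$^{-1}$) & 0.66 & 0.68 & 0.46 & 0.44 & 0.46\\
$\lambda_\Lambda$ ($\mu$m) & 0.66 & 1.09 & 1.02 & 0.98 & 0.91\\
$\lambda_{\rm mm}$ ($\mu$m) & 11.2 & 10.8 & 7.7 & 7.7 & 7.3\\
$\Delta_0\xi$ (relative) & 1 & 1.2(2) & 1.9(3) & 1.9(3) & 2.0(3)\\ \hline
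\end{tabular}
\caption{Data from Ref.~\cite{Source} (upper block) and derived quantities
(lower block). The last row uses Eq.~\eqref{eq:inv} with $v_d=10$ m/s.}
\label{tab}
\end{table}

\end{document}
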